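\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Mass}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{\fill}
\begin{center}
{\Large\bfseries\boldmath $\Omega_{\rm c}$ AND OTHER CHARMED BARYONS}\\[.3cm]
{\Large\bfseries BOUNDED BY MESON LEVELS}\\[1.5cm]
{\bf Abstract}
\end{center}
The mass of the $\Omega_{\rm c}^0$ in non-relativistic quark models is
bounded from both sides in terms of the 1S and 1P meson levels, with no
fit of a potential. The lower limit, 2679~MeV, holds for central and
spin--spin forces of any shape. It lies 16~MeV below the measured mass,
compared with 51~MeV for the previous bound, which required restrictions
on the shape. An upper limit of 2738~MeV is proved for pairwise
potentials intermediate between logarithmic and harmonic. The other
baryons made of strange and charmed quarks are treated in the same way.
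For spin 3/2, the lower limits are within 5~MeV of the best possible.
\vspace*{\fill}
\end{titlepage}

A potential adjusted to the mesons often gives good baryon masses. One
would like to know how much of this success is due to the chosen
potential, and how much is already forced by the meson levels.

A good example is the work of Martin and Richard \cite{MR95}. From a
potential $A+Br^{0.1}$ \cite{Martin81}, a contact spin--spin term and the
rule $V_{\rm QQ}=V_{\rm Q\overline Q}/2$, they obtained
$\Mass(\Omega_{\rm c})=2708$~MeV. They also derived a lower limit of about
2.65~GeV for all potentials with $\Delta V>0$ and $V''<0$. The masses are
now well measured \cite{PDG},
\begin{equation}
\Mass(\Omega_{\rm c})=2695.2\pm1.7,\qquad
\Mass(\Omega_{\rm c}^*)=2765.9\pm2.0\ \text{MeV},
\end{equation}
and LHCb has just found the $\Omega_{\rm cc}^+$, at $3725.9\pm1.2$~MeV
\cite{LHCb}.

Here the potential is left unspecified. A meson with flavours $i,j$ and
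quark spin $\sigma=0,1$ is described by
\begin{equation}
\label{meson}
m_i+m_j-b_{ij}\Delta+V_{ij}^\sigma(r),\qquad
b_{ij}=\frac1{2m_i}+\frac1{2m_j}.
\end{equation}
Its lowest masses with $\ell=0$ and $\ell=1$ are called $S_{ij}^\sigma$
and $P_{ij}^\sigma=S_{ij}^\sigma+\delta_{ij}^\sigma$. The spin--spin force
is an ordinary potential, kept to all orders, and flavour independence is
not needed. As in \cite{MR95}, spin--orbit and tensor forces are omitted.
The baryon potential conserves the total quark spin and obeys
\begin{equation}
\label{half}
V_{\rm QQQ}\ge\frac12\sum_{i<j}\sum_\sigma
V_{ij}^\sigma(r_{ij})\,\Pi_{ij}^\sigma ,
\end{equation}
where $\Pi_{ij}^\sigma$ projects on the spin of the pair. This covers both
the ``1/2'' rule and Y-shaped string confinement.

With the meson masses given below and $m_{\rm c}/m_{\rm s}=3.5$, we shall
obtain
\begin{equation}
\label{main}
2679\le\Mass(\Omega_{\rm c})\le2738,\qquad
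2754\le\Mass(\Omega_{\rm c}^*)\le2789\ \text{MeV}.
\end{equation}
The lower limits need no further assumption. The upper limits require
equality in (\ref{half}), and each $V_{ij}^\sigma$ to be increasing,
convex in $\ln r$ and concave in $r^2$, as is the case for
$A+Br^{0.1}$.

Table~\ref{Tab1} compares these limits with the earlier bound and with the
data.
\begin{table}
\caption{\label{Tab1} Baryon masses, rounded to the nearest MeV.
``Earlier'' is the lower limit of \cite{MR95,BMR}, evaluated with the
present input. ``Lower'' and ``Upper'' are Eqs.~(\ref{lower}) and
(\ref{upper}). No lower limit valid for all potentials and based on the
same input can exceed the ``Ceiling'', Eq.~(\ref{ceiling}). A dagger marks
a lattice result.}
\begin{center}
\begin{tabular}{lrrrrrl}
Baryon&Earlier&Lower&Ceiling&Upper&Model \cite{MR95}&Data\\
\hline
$\Omega$ &1639&1663&1665&1697&1666&1672 \cite{PDG}\\
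$\Omega_{\rm c}$ &2644&2679&2692&2738&2708&2695 \cite{PDG}\\
$\Omega_{\rm c}^*$ &2730&2754&2756&2789&2760&2766 \cite{PDG}\\
$\Omega_{\rm cc}$ &3679&3706&3715&3774&3737&3726 \cite{LHCb}\\
$\Omega_{\rm cc}^*$&3771&3797&3802&3835&3797&$3822(30)^\dagger$ \cite{Brown}\\
$\Omega_{\rm ccc}$ &4766&4792&4794&4830&4787&$4793(5)(^{+11}_{-8})^\dagger$ \cite{Dhindsa}\\
\hline
\end{tabular}
\end{center}
\end{table}
The simplest inequality states that a baryon is heavier than half the sum
of three mesons \cite{ART}, and spin was included in \cite{MR87}. The
Hall--Post method \cite{HP}, optimized for unequal masses in \cite{BMRW}
and reviewed in \cite{RVV}, is far more accurate, but it involves
fictitious mesons made of lighter quarks. To return to real mesons, let
$E_\ell(a)$ be the lowest energy of $h(a)=-a\Delta+V(r)$ with angular
momentum $\ell$, and let $\delta=E_1(b)-E_0(b)$. The limit of \cite{MR95}
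rests on the inequality \cite{BMR}, based on the work of Bertlmann and
Martin \cite{BM},
\begin{equation}
\label{old}
E_0(tb)\ge E_0(b)+\frac{3(t-1)}{4t}\,\delta
\qquad(t\ge1,\ \Delta V>0,\ V''<0).
\end{equation}
To our knowledge, this has remained the best bound of its kind. The
refinement of the Hall--Post method in \cite{VanNeck} needs the two-body
wave function, the recent mass relations of \cite{Zhang} are
phenomenological, and the joint study of mesons and baryons in \cite{Baek}
uses specific Hamiltonians. We know of no earlier upper limit on a baryon
in terms of the 1S and 1P meson levels, although there is one for the
${\rm b\bar c}$ meson \cite{Bagan}.

Our first step is to replace (\ref{old}) by the following statement.
\emph{For every central potential such that $h(b)$ is bounded below, and
every $t\ge1$,}
\begin{equation}
\label{new}
E_0(tb)\ge E_0(b)+F(t)\,\delta,\qquad F(t)=\frac{9(t-1)}{t^2+t+10}.
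\end{equation}
This is stronger than (\ref{old}) for $1<t<10$, and only $t\le2$ occurs in
baryons. No universal coefficient can exceed the harmonic-oscillator value
$\frac32(\sqrt t-1)$, which $F$ reproduces through second order in $t-1$.
At $t=4/3$, the value for equal masses, the old coefficient is $0.1875$,
the new one $0.2288$, and that of the oscillator $0.2321$.

To prove (\ref{new}), we split the density of a trial state between an S
wave and a P wave, in the manner of the IMS localization formula
\cite{CFKS}. We may assume $\epsilon=t-1>0$ and $\delta>0$. Let $\psi(r)$
be real and normalized, and define
\begin{equation}
\psi_0=\psi\cos\theta(r),\qquad
\psi_k=\psi\sin\theta(r)\,\frac{x_k}{r}\quad(k=1,2,3),
\end{equation}
with $\theta(0)=0$. Writing $\tau=\sin\theta$, one has
\begin{equation}
\sum_{k=0}^3\psi_k^2=\psi^2,\qquad
\sum_{k=0}^3|\nabla\psi_k|^2
=|\nabla\psi|^2+\Bigl(\theta'^2+\frac{2\tau^2}{r^2}\Bigr)\psi^2 .
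\end{equation}
The variational principle, applied to $\psi_0$ with $\ell=0$ and to the
other three functions with $\ell=1$, then gives
\begin{equation}
\label{split}
\langle\psi|h(b)|\psi\rangle\ge E_0(b)
+\int\Bigl[\delta\,\tau^2-b\,\theta'^2-\frac{2b\tau^2}{r^2}\Bigr]
\psi^2\,\dd^3r .
\end{equation}
For the remaining kinetic energy, we expand
$\int(\epsilon\psi'+g\psi)^2\dd^3r\ge0$, with $g$ a radial function, and
integrate by parts:
\begin{equation}
\label{square}
\epsilon\int|\nabla\psi|^2\dd^3r\ge
\int\Bigl[g'+\frac{2g}{r}-\frac{g^2}{\epsilon}\Bigr]\psi^2\,\dd^3r .
\end{equation}
Adding $b$ times (\ref{square}) to (\ref{split}), we get
$\langle\psi|h(tb)|\psi\rangle\ge E_0(b)+b\inf W$, where
\begin{equation}
W(r)=\frac{\delta}{b}\,\tau^2-\theta'^2-\frac{2\tau^2}{r^2}
+g'+\frac{2g}{r}-\frac{g^2}{\epsilon}
\end{equation}
no longer contains the potential.

Choose the unit of length so that $\delta/b=4/\epsilon+1+\epsilon/3$, and
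take
\begin{equation}
\tau=\tanh r,\qquad g=\tau\Bigl(2-\frac{\epsilon}{2}L^2\Bigr),\qquad
L=\coth r-\frac1r .
\end{equation}
Then $\theta'^2=\tau'=1-\tau^2$ and $\tau L=1-\tau/r$. The terms of $W$ in
$1/\epsilon$ cancel. Those independent of $\epsilon$ add up to
$1+2\tau^2L^2+4\tau/r-2\tau^2/r^2=3$. Hence
\begin{equation}
W=3+\epsilon\tau^2\Bigl(\frac13-D\Bigr),\qquad
D=\frac{L^4}{4}+\frac{(\tau L^2)'+2\tau L^2/r}{2\tau^2}.
\end{equation}
Put $u=L/r=2\sum_{n\ge1}(r^2+n^2\pi^2)^{-1}$, so that $0<u\le1/3$. From
$L/\tau=L^2+u$ and $L'=1-L^2-2u$,
\begin{align}
D&=\frac{L^4}{4}+\frac{(L^2+u)^2-L^2}{2}+(L^2+u)(1-L^2-u)\nonumber\\
&=\frac14+\frac{u^2}{2}-\frac{L'^2}{4}\le\frac{11}{36}<\frac13 .
\end{align}
Thus $W\ge3$. Since $3b=F(t)\delta$, this proves (\ref{new}).

We now turn to a baryon with two identical quarks, $m_1=m_2=1$, and
$m_3=M$. Set $\kappa^2=1+2/M$, so that $b_{12}=1$ and
$b_{13}=(1+\kappa^2)/4$. In terms of $\vec\rho=\vec r_1-\vec r_2$ and
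$\vec\lambda=\vec r_3-(\vec r_1+\vec r_2)/2$, the decomposition of the
internal kinetic energy found in \cite{BMRW} reads
\begin{equation}
\label{kinetic}
T=\vec p_\rho^{\,2}+\frac{\kappa^2}{4}\vec p_\lambda^{\,2}
=\frac{t_{12}b_{12}}{2}\,\vec p_\rho^{\,2}
+\frac{t_{13}b_{13}}{2}\bigl(\vec\pi_+^{\,2}+\vec\pi_-^{\,2}\bigr),
\end{equation}
where
\begin{equation}
\vec\pi_\pm=\frac{\kappa\vec p_\lambda\pm2v\vec p_\rho}{\kappa+v},\qquad
t_{12}=2(1-v^2),\qquad t_{13}=\frac{(\kappa+v)^2}{1+\kappa^2}.
\end{equation}
The momenta $\vec\pi_\pm$ are conjugate to $\vec\lambda\pm\vec\rho/2$, that
is, to $\vec r_3-\vec r_2$ and $\vec r_3-\vec r_1$. Both $t_{ij}$ are at
least 1 when the free parameter $v$ satisfies
\begin{equation}
\label{range}
\sqrt{1+\kappa^2}-\kappa\le v\le1/\sqrt2 .
\end{equation}

By (\ref{half}) and (\ref{kinetic}), twice the baryon Hamiltonian $H$,
rest masses included, is bounded below by a sum of three pair
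Hamiltonians. By (\ref{new}), each of them is at least
$e_{ij}^\sigma=S_{ij}^\sigma+F(t_{ij})\delta_{ij}^\sigma$ in the channel
$\sigma$. For total spin 3/2, only triplets occur. For total spin 1/2, one
has $\sum_{i<j}\Pi_{ij}^0=3/2$. Moreover, the Pauli principle gives a
singlet pair (12) odd $\ell$, hence an energy of at least $P_{12}^0$. With
$z=\langle\Pi_{12}^0\rangle$, it follows that
\begin{equation}
\label{spin}
2\langle H\rangle\ge e_{12}^1+\tfrac32e_{13}^0+\tfrac12e_{13}^1
+z\,\bigl(P_{12}^0-e_{12}^1+e_{13}^1-e_{13}^0\bigr).
\end{equation}
The last term can be dropped when its bracket is non-negative. For the
mesons used below, the bracket exceeds 300~MeV.

From now on, quantities labelled 12 refer to the triplet. For the pair
(13), a bar denotes the triplet value if the total spin is 3/2, and
$\frac34$(singlet)${}+\frac14$(triplet) if it is 1/2. Let
$\Sigma=\frac12S_{12}+\overline S_{13}$, which is the bound of
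\cite{MR87}. We have shown that, for every $v$ in (\ref{range}),
\begin{equation}
\label{lower}
\Mass\ge\Sigma+\tfrac12F(t_{12})\,\delta_{12}
+F(t_{13})\,\overline\delta_{13}.
\end{equation}

For the $\Omega_{\rm c}$, a good choice is $v=1/\sqrt2$. Then $t_{12}=1$,
and the poorly known ${\rm s\bar s}$ excitation energy drops out. Also
$t_{13}$, which has a single maximum as a function of $\kappa$, stays
between $1.4873$ and $3/2$ for $1\le M\le5$, so that $F(t_{13})\ge0.32$.
Throughout this range of quark-mass ratios,
\begin{equation}
\Mass(\Omega_{\rm c})\ge\tfrac12\Mass(\phi)+0.51\,\Mass(D_{\rm s})
+0.17\,\Mass(D_{\rm s}^*)+0.32\,\overline P_{\rm c\bar s}.
\end{equation}

The upper limit also comes from a two-body inequality. Let $\xi(r)$ stand
for either $\ln r$ or $-1/r$. Suppose that $V$ is twice continuously
differentiable for $r>0$, increasing, convex in $\xi$ and concave in
$r^2$. The second choice of $\xi$ includes all the potentials allowed in
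(\ref{old}). Write $E_\ell=E_\ell(b)$, and let
\begin{equation}
U(s)=(\pi s)^{-3/2}\int V(r)\,{\rm e}^{-r^2/s}\,\dd^3r
\end{equation}
be the potential energy of a Gaussian. \emph{Then}
\begin{equation}
\label{gauss}
U(2b/\omega)\le E_0+\alpha\,\frac{\delta^2}{\omega}-\beta\,\delta
\qquad\text{\emph{for}}\quad\tfrac35\delta\le\omega\le\delta,
\end{equation}
\emph{where $\alpha$ and $\beta$ are the constants given in
(\ref{ablog}) and (\ref{abcoul}).} The proof uses a Wronskian comparison
with the oscillator and moment inequalities of the type developed in
\cite{BGM,Common}, together with the sign-change argument of \cite{KN}. We
derive the versions that we need.

The lowest states with $\ell=0,1$ have radial functions
$r^\ell\chi_\ell(r)$, with $\chi_\ell$ positive, finite at the origin and
at least exponentially decreasing. For any Gaussian
$G=c\,{\rm e}^{-r^2/2s}$ with $c>0$, the Wronskian
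$J=r^{2\ell+2}(\chi_\ell'G-\chi_\ell G')$ vanishes at $0$ and $\infty$,
and
\begin{equation}
J'=r^{2\ell+2}\chi_\ell\,G
\Bigl[\frac{V-E_\ell}{b}-\frac{r^2}{s^2}+\frac{2\ell+3}{s}\Bigr].
\end{equation}
The bracket is concave in $r^2$, so it is positive on at most one
interval. Therefore $J\le0$ up to some radius, and $J\ge0$ beyond it. The
ratio $\chi_\ell/G$ first decreases and then increases, and the set where
$\chi_\ell<G$ is an interval $(r_1,r_2)$.

Now take a weight $w(r)>0$ and a strictly increasing function $\eta(r)$.
If $c$ and $s$ are such that $\chi_\ell^2-G^2$ is orthogonal to both $w$
and $w\eta$, then
\begin{equation}
\label{cut}
\int_0^\infty(\chi_\ell^2-G^2)\,w\,\Phi(\eta)\,\dd r\ge0
\qquad\text{for every convex }\Phi .
\end{equation}
Indeed, unless $\chi_\ell=G$, the two conditions force two changes of
sign, so that $0<r_1<r_2<\infty$. Subtracting from $\Phi$ its chord
through $\eta(r_1)$ and $\eta(r_2)$ leaves the integral unchanged and
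makes the integrand non-negative.

A first consequence is that
\begin{equation}
\mu_\ell(p)=\ln\Bigl[\frac1{\Gamma(p)}
\int_0^\infty\chi_\ell^2\,r^{2p-1}\,\dd r\Bigr]
\end{equation}
is convex for $p>0$. For $G$, the same expression is linear in $p$, with
slope $\ln s$. If the two are matched at $p_1<p_2$, then (\ref{cut}) with
$w=r^{2p_1-1}$ and $\eta=r^{2(p_2-p_1)}$ shows that $\mu_\ell$ lies above
this line for all $p>p_2$, which is convexity.

Next, let $s_\ell$ be the value of $s$ fixed by $w=r^{2\ell+2}$ and
$\eta=\xi$. Thus $\ln s_\ell$ equals $\mu_\ell'(\ell+\frac32)$ if
$\xi=\ln r$, and $\mu_\ell(\ell+\frac32)-\mu_\ell(\ell+1)$ if $\xi=-1/r$.
In both cases, convexity gives
$\ln s_0\le\mu_0(\frac52)-\mu_0(\frac32)$ and
$\ln s_1\ge\mu_1(\frac32)-\mu_1(\frac12)$. It follows that
\begin{equation}
\label{widths}
s_0\le\frac{2\int\chi_0^2r^4\dd r}{3\int\chi_0^2r^2\dd r}
\le s_*\equiv\frac{2b}{\delta}
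\le\frac{2\int\chi_1^2r^2\dd r}{\int\chi_1^2\,\dd r}\le s_1 .
\end{equation}
The two inner inequalities are variational. The P-wave trial function
$x_1\chi_0$ has the energy
$E_0+3b\int\chi_0^2r^2\dd r/\!\int\chi_0^2r^4\dd r$, which is at least
$E_1$. The S-wave trial function $\chi_1$ obeys
$h(b)\chi_1=E_1\chi_1+2b\chi_1'/r$, so its energy is
$E_1-b\int\chi_1^2\dd r/\!\int\chi_1^2r^2\dd r$, which is at least $E_0$.

Let $V_\xi=A+B\xi$ be the logarithmic or Coulomb potential that has the
same $E_0$ and $E_1$ as $V$. Call $U_\xi$ its Gaussian average, and put
$Q=U-U_\xi$. Used as trial functions for $V_\xi$, the two eigenstates of
$V$ give $\langle V-V_\xi\rangle\le0$. Since $V-V_\xi$ is convex in $\xi$,
(\ref{cut}) transfers these inequalities to the S-wave and P-wave
Gaussians:
\begin{equation}
\label{Q}
Q(s_0)\le0,\qquad Q(s_1)+\tfrac23s_1Q'(s_1)\le0 .
\end{equation}
By rescaling $r$, one sees that $Q$ is convex in $\xi(\sqrt s)$, and that
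$U$ and $U_\xi$ are concave in $s$. If $Q(s_1)$ were positive, convexity
would make $Q'(s_1)$ positive too, contrary to (\ref{Q}). So $Q\le0$ on
$[s_0,s_1]$. On that interval $U$ lies below $U_\xi$, hence below the
tangent to $U_\xi$ at $s_*$. The same is true for
$s_1\le s\le\frac53s_1$, because
\begin{align}
U(s)&\le U(s_1)+(s-s_1)U'(s_1)\le U_\xi(s_1)+(s-s_1)U_\xi'(s_1)\nonumber\\
&\le U_\xi(s_*)+(s-s_*)U_\xi'(s_*).
\label{tangent}
\end{align}
The middle inequality is linear in $s$ and holds at both ends of the
range. The other two follow from concavity and $s_*\le s_1$. By
(\ref{widths}), the tangent bound covers $s_*\le s\le\frac53s_*$, and this
is (\ref{gauss}).

It remains to read off the constants. The operator $-\Delta+\ln r$ has the
1S level $\varepsilon_0=1.04433$ and the 1P--1S spacing $d=0.59681$
\cite{Roy}. For $\xi=\ln r$, scaling gives $B=\delta/d$ and
$U_\xi=E_0+B[\frac12\ln(Bs/4b)+1-\frac12\gamma-\varepsilon_0]$, where
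$\gamma$ is Euler's constant. Hence
\begin{equation}
\label{ablog}
\alpha=\frac1{2d}=0.8378,\qquad
\beta=\frac{2\varepsilon_0-1+\gamma+\ln(2d)}{2d}=1.5439 .
\end{equation}
For $\xi=-1/r$, one has $\delta=3B^2/16b$ and
$U_\xi=E_0+\frac43\delta-2B/\sqrt{\pi s}$, so that
\begin{equation}
\label{abcoul}
\alpha=\sqrt{8/(3\pi)},\qquad\beta=3\alpha-4/3 .
\end{equation}

For the baryon, we take a Gaussian of density
$\exp(-\rho^2/s_{12}-\lambda^2/s_\lambda)$, with the pair (12) in a spin
triplet. The distribution of $r_{13}$ is then Gaussian, with
$s_{13}=s_\lambda+s_{12}/4$. Put $s_{ij}=2b_{ij}/\omega_{ij}$. If
(\ref{half}) is an equality and every $V_{ij}^\sigma$ has the required
shape, (\ref{gauss}) gives
\begin{align}
\Mass\le\Sigma&+\frac34\Bigl[\omega_{12}
+\frac{\kappa^2}{(1+\kappa^2)/\omega_{13}-1/\omega_{12}}\Bigr]\nonumber\\
&+\alpha\Bigl[\frac{\delta_{12}^2}{2\omega_{12}}
+\frac{\overline{\delta_{13}^2}}{\omega_{13}}\Bigr]
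-\beta\Bigl[\frac{\delta_{12}}2+\overline\delta_{13}\Bigr].
\label{upper}
\end{align}
The denominator in the first line must be positive, and
$\frac35\delta_{ij}^\sigma\le\omega_{ij}\le\delta_{ij}^\sigma$ must hold in
each channel that occurs.

The same trial function shows how little room is left for improving
(\ref{lower}). Any given $S_{ij}^\sigma<P_{ij}^\sigma$ are reproduced by
the oscillators
$V_{ij}^\sigma=\text{const}+(\delta_{ij}^\sigma r)^2/4b_{ij}$. With the
``1/2'' rule, the best Gaussian for this model gives
\begin{equation}
\label{ceiling}
\Mass\le\Sigma+\frac32\Bigl[\sqrt{\tfrac12\delta_{12}^2+q}+\kappa\sqrt q
-\tfrac12\delta_{12}-\overline\delta_{13}\Bigr],\qquad
q=\frac{\overline{\delta_{13}^2}}{1+\kappa^2}.
\end{equation}
A lower limit valid for all potentials cannot exceed this value.

For three identical quarks, we take $v=1/\sqrt3$, $\xi=\ln r$ and
$\omega_{ij}=\sqrt\alpha\,\delta$. The bounds reduce to
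\begin{equation}
\label{equal}
\frac{81}{236}\,\delta\le\Mass({\rm QQQ})-\frac32\Mass({}^3S_1)
\le0.4301\,\delta .
\end{equation}
The coefficient $81/236=0.3432$ replaces the $9/32=0.2813$ implied by
(\ref{old}), and the ceiling is $0.3481$.

The entries of Table~\ref{Tab1} are direct evaluations of these formulas.
The input \cite{PDG} is, in MeV,
\begin{equation}
\begin{array}{llll}
{\rm s\bar s}:& &S^1=1019.5,&P=1409,\\
{\rm c\bar s}:&S^0=1968.4,&S^1=2112.2,&P=2512.3,\\
{\rm c\bar c}:& &S^1=3096.9,&P=3525.3 .
\end{array}
\end{equation}
The P levels are the $h_1(1415)$, the $(2J+1)$-weighted average of the
four P-wave $D_{\rm s}$ states, and that of the three $\chi_{\rm c}$. For
$\Omega_{\rm c}$, $\Omega_{\rm c}^*$, $\Omega_{\rm cc}$ and
$\Omega_{\rm cc}^*$, in this order, we use $v=1/\sqrt2$, $0.65$, $0.50$
and $0.45$ in (\ref{lower}). The earlier limit follows on replacing $F$ by
the coefficient in (\ref{old}), for which the best $v$ are near $0.65$,
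$0.61$, $0.54$ and $0.51$. In (\ref{upper}) we use (\ref{ablog}) and
$(\omega_{12},\omega_{13})=(389,400)$, $(389,350)$, $(350,400)$ and
$(350,390)$~MeV. For instance, the $\Omega_{\rm c}$ has
$\Sigma=2514.1$~MeV, $\overline\delta_{13}=508.0$~MeV and
$F(t_{13})=0.3245$.

Three reservations apply to these numbers. First, in reading the data we
have set $P^0=P^1$, as expected for a short-range spin--spin force and as
observed in charmonium. Placing the ${\rm c\bar s}$ singlet as low as the
$D_{\rm s1}(2460)$, at fixed average, would reduce the lower limit on the
$\Omega_{\rm c}$ by 11~MeV. Second, the ${\rm s\bar s}$ triplet P level is
uncertain. It does not enter that limit, and the $\Omega^-$ mass together
with (\ref{equal}) requires it to be below 1437~MeV. Third, the shape
conditions behind the upper limits are restrictive, since they bear on
each spin channel. A Coulomb term is allowed only with the constants
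(\ref{abcoul}), which give the weaker limit
$\Mass(\Omega_{\rm c})\le2889$~MeV.

In conclusion, the 1S and 1P meson levels alone account for at least 165
of the 181~MeV by which the $\Omega_{\rm c}$ exceeds the simple sum
$\Sigma$, whatever the shape of the potential. The four measured masses in
Table~\ref{Tab1} are 10 to 20~MeV above their lower limits. For the states
still to be found, we obtain
\begin{equation}
3797\le\Mass(\Omega_{\rm cc}^*)\le3835,\qquad
4792\le\Mass(\Omega_{\rm ccc})\le4830\ \text{MeV}.
\end{equation}
These are statements about non-relativistic models, not about QCD itself,
and so they can be used to test such models. The $\Omega_{\rm ccc}$ is the
sharpest case: the prediction of \cite{MR95} is 5~MeV below the lower
limit, and the lattice value \cite{Dhindsa} almost coincides with it. A
measured mass clearly below 4792~MeV would exclude every model of the form
(\ref{meson}), (\ref{half}) that reproduces the J$/\psi$ and the average
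$\chi_{\rm c}$ mass.

\end{document}
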